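\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\all}{\mathrm{all}}
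\newcommand{\then}{\mathbin{;}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Enriched dagger categories without tensors or rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dell, Huston and Penneys defined daggers on enriched categories and braided-enriched monoidal categories, and characterized them by dagger module categories.
Their characterization assumes that the base has a unitary dual functor, that the enriched category is tensored, that its tensors obey two extra unitarity axioms, and, in the monoidal case, that it is rigid.
We remove all of these assumptions and allow the base to change.
Over a rigid dagger base, the characterization is by dagger modules with a generating set of objects.
Over an arbitrary involutive base, it is by modules with a Hermitian form.
We also determine what the two extra axioms mean, and show that neither is redundant.
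\end{abstract}
\maketitle

\section{Introduction}

The article \cite{MP19} classified monoidal categories enriched in a braided category $\sV$ by braided functors from $\sV$ to a Drinfeld center.
This was promoted to an equivalence of 2-categories in \cite{Del21,KYZZ}, and \cite{KYZZ} also lets the base $\sV$ vary.
The unitary theory is due to Dell, Huston and Penneys \cite{DHP}.
For an involutive monoidal category $\sV$, they define a \emph{weak dagger $\sV$-category} to be a $\sV$-category $\cA$ with maps
\[
\kappa_{a\to b}:\overline{\cA(b\to a)}\to\cA(a\to b)
\]
which are involutive ($\kappa1$) and reverse composition ($\kappa2$).
In the monoidal setting, $\kappa$ must also respect the tensor product ($\kappa5$).

Their main results \cite[Thms.~A and B]{DHP} identify certain weak dagger categories with dagger module categories, and certain weak dagger monoidal categories with dagger module monoidal categories.
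These results require the following.
\begin{itemize}
\item The base is fixed, and is a rigid dagger category with a unitary dual functor.
\item The enriched category is tensored.
\item The unitors of its tensors are unitary ($\kappa3$), and tensoring is an enriched dagger functor ($\kappa4$).
\item In the monoidal case, the enriched category is rigid.
\end{itemize}
Change of enrichment is explicitly left aside in \cite{DHP}, and \S3.1 there records that no way to avoid ($\kappa3$) was known.
In this article, we characterize weak dagger categories under none of these hypotheses.

We begin with the bases for which the answer still consists of dagger modules.

\begin{thmalpha}\label{thm:A}
Let $\sU$ be a rigid dagger monoidal category, with any choice of duals.
There is a 2-equivalence
\[
\left\{\,\parbox{4.3cm}{\rm Weak dagger $\sU$-categories}\,\right\}
\;\cong\;
\left\{\,\parbox{5.2cm}{\rm Generated dagger $\sU$-modules $(\sM,S)$ with internal homs}\,\right\},
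\]
and it extends to the 2-categories in which $\sU$ varies along dagger monoidal functors.
The $\sU$-category of $(\sM,S)$ is tensored if and only if $S$ meets every isomorphism class of $\sM$.
It satisfies {\rm($\kappa3$)} and {\rm($\kappa4$)} if and only if $S$ meets every unitary isomorphism class.
\end{thmalpha}

Here, $S$ is a set of objects of $\sM$, which become the objects of the enriched category.
\emph{Generated} means that each object of $\sM$ is unitarily isomorphic to some $a\lhd u$ with $a\in S$.
Internal homs are required only between objects of $S$.
Taking $S$ to be all objects recovers \cite[Thm.~A]{DHP}.

The last part of Theorem \ref{thm:A} settles the status of the extra axioms.
Neither follows from the remaining ones (Examples \ref{ex:k3} and \ref{ex:k4}).
When the underlying category is a $\rm C^*$-category, ($\kappa3$) can be dropped and ($\kappa4$) is a positivity condition (Corollary \ref{cor:pos}).

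We next treat braided-enriched monoidal categories, which need be neither tensored nor rigid.

\begin{thmalpha}\label{thm:B}
Let $\sU$ be a rigid dagger monoidal category with a unitary braiding.
There is a 2-equivalence
\[
\left\{\,\parbox{3.7cm}{\rm Weak dagger $\sU$-monoidal categories}\,\right\}
\;\cong\;
\left\{\,\parbox{6.6cm}{\rm Generated dagger $\sU$-module monoidal categories $(\sM,S)$ with internal homs}\,\right\},
\]
and it extends to the 2-categories in which $\sU$ varies along braided dagger monoidal functors.
\end{thmalpha}

Here, $\sM$ is a dagger monoidal category with a braided dagger functor $\sU\to Z^\dag(\sM)$ to its dagger center, and $S$ contains the unit and is closed under tensor product.

Rigid dagger categories are exactly the involutive bases which carry an enriched dagger over themselves that is compatible with left multiplication (Proposition \ref{prop:sharp}).
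A general base has no dagger, so dagger modules make no sense for it.
Such bases include the category of all complex vector spaces, over which the weak dagger categories are the $*$-categories.
We replace the dagger on a module by a Hermitian form.

\begin{thmalpha}\label{thm:C}
Let $\sV$ be any involutive monoidal category.
There is a 2-equivalence
\[
\left\{\,\parbox{4.3cm}{\rm Weak dagger $\sV$-categories}\,\right\}
\;\cong\;
\left\{\,\parbox{4.9cm}{\rm Based Hermitian $\sV$-modules with internal homs}\,\right\}.
\]
If $\sV$ is braided involutive, there is also a 2-equivalence between weak dagger $\sV$-monoidal categories and based Hermitian $\sV$-module monoidal categories with internal homs.
Both extend to the 2-categories in which $\sV$ varies along (braided) involutive monoidal functors.
\end{thmalpha}

Here, a \emph{Hermitian} module has a symmetric set-valued pairing $B$ with $B(m\lhd u,n)\cong B(m,n\lhd\overline u)$, which is nondegenerate at each object of $S$.
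\emph{Based} means that $S$ generates the module freely.
In all three theorems, one may also drop the internal homs on the right, by using graded categories on the left.
The changes of base above are strong monoidal.
Lax changes of base, as in \cite{KYZZ}, are treated for tensored categories in Theorem \ref{thm:lax}.

Our proofs use several earlier ideas.
Graded categories are due to Wood \cite{Woo76}.
The envelope in \S\ref{sec:env} is the enveloping actegory of Lucyshyn-Wright \cite[\S6]{LW25}.
For closed $\sV$ it is the completion of Morrison, Penneys and Plavnik \cite{MPP}, who also gave its tensor product.
Daggers play no role in these constructions.
For a single object and a rigid $\rm C^*$-tensor category $\sU$, the correspondence in Theorem \ref{thm:A} is that of Jones and Penneys between $*$-algebra objects and cyclic dagger modules \cite[Thm.~3.20]{JP17}, and we use their formulas for the dagger.
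Sherman \cite{She26} recently extended the operator algebraic version of that result to bimodules.
The description of a dagger by a chosen family of Hermitian objects is modeled on Stehouwer and Steinebrunner \cite{SS24}, and the term Poincar\'e is borrowed from Hermitian K-theory \cite{CDH}.

\section{Background}

We compose morphisms from left to right, so $f\then g$ is $f$ followed by $g$.
Maps of sets are applied on the left as usual.
Tensor symbols are omitted, and an object also denotes its identity morphism.
All categories are small in some universe, monoidal categories are strict, and modules are right modules.
Monoidal functors and module functors are strong unless called lax.
We suppress the coherators of modules, and those of monoidal functors defined on a base of enrichment.

Each 2-equivalence we construct is a strict 2-functor which is surjective on objects up to isomorphism, and which, on every hom category, is surjective on 1-cells and bijective on 2-cells.
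It is \emph{locally isomorphic} if it is also injective on 1-cells.

\subsection{Involutions on monoidal categories}\label{sec:inv}

An \emph{involutive monoidal category} \cite{Egg11} is a monoidal category $\sV$ with an endofunctor $\overline{\,\cdot\,}$ and coherent isomorphisms
$\nu:\overline u\,\overline v\to\overline{vu}$, $\varphi:u\to\overline{\overline u}$ and $r:1\to\overline 1$; see \cite[\S2.4]{DHP}.
We assume these are identities.
To arrange this, replace $\sV$ by the equivalent category of words in letters $v,v'$ for $v\in\sV$, evaluated as tensor products of the objects $v,\overline v$.
The new involution reverses a word and exchanges $v$ with $v'$.
On morphisms it is the old involution, conjugated by the isomorphisms built from $\nu,\varphi,r$, and it is strict by the coherence axioms.

An \emph{involutive} (lax) monoidal functor commutes with $\overline{\,\cdot\,}$ up to a coherent isomorphism, which we suppress.
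A braided $\sV$ is \emph{braided involutive} if $\overline{\beta_{u,v}}=\beta_{\overline u,\overline v}^{-1}$.

Now let $\sU$ be a rigid dagger monoidal category.
Choose arbitrary duals $\overline u$, with $\ev_u:u\overline u\to1$ and $\coev_u:1\to\overline uu$.
For $x:u\to v$, let $\overline x$ be the transpose of $x^\dag$, so that
\begin{equation}\label{eq:bar}
(x^\dag\,\overline u)\then\ev_u=(v\,\overline x)\then\ev_v.
\end{equation}
The maps $\coev_u^\dag$ and $\ev_u^\dag$ make $u$ a dual of $\overline u$.
Passing to words as above, we may therefore assume
\begin{equation}\label{eq:duals}
\overline{\overline u}=u,\qquad \overline{uv}=\overline v\,\overline u,\qquad
\ev_{uv}=(u\ev_v\overline u)\then\ev_u,\qquad \coev_{\overline u}=\ev_u^\dag.
\end{equation}
Transposition reverses tensor products, so $\overline{xy}=\overline y\,\overline x$.
The dagger of \eqref{eq:bar} says that $x$ is the transpose of $\overline x^{\,\dag}$, so $\overline{\overline x}=x$.
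Thus $\sU$ is involutive.
The zig-zag equations give
\begin{equation}\label{eq:real}
\overline{\ev_u}=\ev_u,\qquad\overline{\coev_u}=\coev_u.
\end{equation}

For a unitary dual functor, this is the involution used in \cite{DHP}.
We never assume that $\overline{\,\cdot\,}$ is a dagger functor.
A \emph{dagger monoidal functor} $\Lambda$ is a dagger functor with unitary coherators.
It is involutive via the canonical isomorphism between the duals $\Lambda(\overline u)$ and $\overline{\Lambda u}$, which need not be unitary.
The transpose of $\beta_{u,v}$ is $\beta_{\overline u,\overline v}$, so a unitary braiding makes $\sU$ braided involutive.

\subsection{Graded categories}

\begin{defn}[\cite{Woo76,LW25}]
A \emph{$\sV$-graded category} $\cA$ consists of objects and functors $u\mapsto\cA_u(a\to b)$ from $\sV^{\rm op}$ to sets.
We call $u$ the \emph{degree}, and write $x^*$ for the action of a morphism $x$ of $\sV$.
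There are identities $j_a\in\cA_1(a\to a)$ and an associative, unital composition
\[
\cA_u(a\to b)\times\cA_v(b\to c)\to\cA_{uv}(a\to c),\qquad(f,g)\mapsto f\cdot g,
\]
with $x^*f\cdot y^*g=(xy)^*(f\cdot g)$.
The morphisms of degree $1$ form the \emph{underlying category}.

Let $\cB$ be $\sW$-graded and $\Lambda:\sV\to\sW$ monoidal.
A \emph{functor $G:\cA\to\cB$ over $\Lambda$} consists of a map on objects and natural maps $\cA_u(a\to b)\to\cB_{\Lambda u}(Ga\to Gb)$ preserving identities and composition.
If $\Lambda$ is lax, this means that $G(j_a)$ and $G(f\cdot g)$ pull back to $j_{Ga}$ and $Gf\cdot Gg$ along the coherators of $\Lambda$.
A \emph{transformation} $G\Rightarrow G'$ over a monoidal transformation $\lambda:\Lambda\Rightarrow\Lambda'$ is a family $\theta_a\in\cB_1(Ga\to G'a)$ with
$Gf\cdot\theta_b=\theta_a\cdot\lambda_u^*G'f$ for all $f\in\cA_u(a\to b)$.
\end{defn}

All our 2-categories have a variable base, with 1-cells and 2-cells lying over some $\Lambda$ and $\lambda$.
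Our 2-functors never change $\Lambda$ or $\lambda$.
The statements for a fixed base therefore follow by taking these to be identities.

\begin{ex}
A $\sV$-category is graded by $\cA_u(a\to b):=\sV(u\to\cA(a\to b))$.
By the Yoneda lemma, this identifies $\sV$-categories with the graded categories whose hom functors are representable.
It also identifies their functors and transformations.
\end{ex}

\begin{ex}\label{ex:restrict}
Let $S$ be a set of objects in a $\sV$-module $\sM$.
The graded category $\sM|_S$ has objects $S$, and its morphisms $a\to b$ of degree $u$ are the morphisms $a\lhd u\to b$.
We put $x^*f=(a\lhd x)\then f$ and $f\cdot g=(f\lhd v)\then g$, where $g$ has degree $v$.
We say $(\sM,S)$ \emph{has internal homs} if the hom functors of $\sM|_S$ are representable.

A 1-cell $(\sM,S)\to(\sN,T)$ is a module functor $H$ with $H(S)\subseteq T$, with modulator $\omega_{m,u}:Hm\lhd\Lambda u\to H(m\lhd u)$.
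A 2-cell is a natural transformation with $\omega\then\theta_{m\lhd u}=(\theta_m\lhd\lambda_u)\then\omega'$.
Sending $H$ to $f\mapsto\omega\then Hf$ defines a 2-functor $(\sM,S)\mapsto\sM|_S$, which we call \emph{restriction}.

When $S$ contains all objects, we write $\sM|_\all$.
In this case restriction is a bijection from lax module functors to functors, even over a lax $\Lambda$, and it is a bijection on transformations; compare \cite[\S3]{KYZZ}.
The inverse takes $H$ to be the underlying functor of $G$ and $\omega_{m,u}=G(\id_{m\lhd u})$.
\end{ex}

\subsection{The envelope}\label{sec:env}

\begin{construction}[\cite{MPP,LW25}]
The \emph{envelope} $\widehat\cA$ of a graded category has formal objects $a\lhd u$.
A morphism $a\lhd u\to b\lhd v$ is a class $[x,f]$, where $x:u\to wv$ and $f\in\cA_w(a\to b)$, subject to the relation $[x\then(yv),f]=[x,y^*f]$.
It is a strict $\sV$-module with
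\[
[x,f]\then[x',f']:=[x\then(wx'),f\cdot f'],\qquad(a\lhd u)\lhd t:=a\lhd ut,\qquad[x,f]\lhd z:=[xz,f].
\]
We write $a$ for $a\lhd1$ and $f$ for $[\id,f]$.
This identifies $\cA$ with the restriction of $\widehat\cA$ to the objects $a$, the inverse being $[x,f]\mapsto x^*f$.
Every morphism factors as
\begin{equation}\label{eq:factor}
[x,f]=(a\lhd x)\then(f\lhd v).
\end{equation}
\end{construction}

If $\cA$ is a $\sV$-category, then $\widehat\cA(a\lhd u\to b\lhd v)=\sV(u\to\cA(a\to b)v)$.
So a linear structure on $\sV$ passes to $\widehat\cA$ and to the functors constructed below, and we do not track it.

\begin{lem}\label{lem:extend}
A functor $G:\cA\to\sN|_T$ over $\Lambda$ extends to a module functor $\widehat G:\widehat\cA\to\sN$.
Every transformation between the restrictions of two module functors $\widehat\cA\to\sN$ extends uniquely to a module transformation.
\end{lem}
\begin{proof}
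Put $\widehat G(a\lhd u):=Ga\lhd\Lambda u$ and $\widehat G[x,f]:=(Ga\lhd\Lambda x)\then(Gf\lhd\Lambda v)$, with trivial modulator.
This respects the defining relation because $G$ is natural in the degree.
It respects composition because $G$ does and $\lhd$ is a bifunctor.

An extension of $\theta$ must be $\theta_{a\lhd u}=\omega_{a,u}^{-1}\then(\theta_a\lhd\lambda_u)\then\omega'_{a,u}$.
This is a module transformation as soon as it is natural.
It is natural for $a\lhd x$ because $\lambda$ is natural, and for $f\lhd v$ because $\lambda$ is monoidal and $\theta$ is a transformation.
Now use \eqref{eq:factor}.
\end{proof}

\begin{defn}
Let $E:\widehat{\sM|_S}\to\sM$ be the extension of the identity of $\sM|_S$.
We call $(\sM,S)$ \emph{based} if $E$ is an equivalence.
\end{defn}

For a pair with internal homs $[a,b]$, this says that every object is isomorphic to some $a\lhd u$ with $a\in S$, and that $\sV(u\to[a,b]v)\to\sM(a\lhd u\to b\lhd v)$ is bijective for $a,b\in S$.

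If $v$ has a dual $v^*$, the zig-zag equations give a bijection
\begin{equation}\label{eq:bend}
\cA_{uv^*}(a\to b)\cong\widehat\cA(a\lhd u\to b\lhd v),\qquad\xi\mapsto[u\coev_v,\xi],
\end{equation}
with inverse $[x,f]\mapsto((xv^*)\then(w\ev_v))^*f$.
The functor $E$ carries it to the usual bijection $\sM(a\lhd uv^*\to b)\cong\sM(a\lhd u\to b\lhd v)$.
Hence $E$ is always fully faithful over a rigid base.

\begin{prop}\label{prop:plain}
Restriction is a 2-equivalence from based modules to graded categories.
\end{prop}
\begin{proof}
The envelope gives surjectivity on objects.
If $(\sM,S)$ is based, choose isomorphisms $m\cong E(Pm)$, taking $Pa=a$ and the identity for $a\in S$.
These make $P$ a module functor, quasi-inverse to $E$, which restricts to the identity.
A functor $G$ is then the restriction of $P\then\widehat G$.
Bijectivity on 2-cells follows from Lemma \ref{lem:extend}, as $E$ is an equivalence.
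\end{proof}

\section{Enriched dagger categories}\label{sec:dagger}

In this section, the bases are arbitrary involutive monoidal categories, and the functors $\Lambda$ are involutive.

\subsection{Daggers on graded categories}

\begin{defn}
A \emph{dagger} on a graded category is a family of maps $\sharp:\cA_u(a\to b)\to\cA_{\overline u}(b\to a)$ with
\begin{equation}\label{eq:sharp}
(x^*f)^\sharp=\overline x^{\,*}f^\sharp,\qquad f^{\sharp\sharp}=f,\qquad(f\cdot g)^\sharp=g^\sharp\cdot f^\sharp.
\end{equation}
A functor is \emph{dagger} if it commutes with $\sharp$.
No condition is put on transformations.
\end{defn}

The axioms give $j_a^\sharp=j_a$, so $\sharp$ makes the underlying category a dagger category.

Suppose $\cA$ is a $\sV$-category.
By the Yoneda lemma, the first axiom says that $f^\sharp=\overline f\then\kappa_{b\to a}$ for unique maps $\kappa$.
The other two axioms may be tested on the identities of the hom objects, where they read
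\[
(\kappa1)\quad\overline{\kappa_{b\to a}}\then\kappa_{a\to b}=\id,\qquad\qquad
(\kappa2)\quad(\kappa_{a\to b}\kappa_{b\to c})\then{\rm comp}=\overline{\rm comp}\then\kappa_{a\to c}.
\]
So the representable dagger graded categories are exactly the weak dagger $\sV$-categories of \cite[\S3.1]{DHP}, with the same dagger functors.

\subsection{Hermitian modules}

\begin{defn}
A \emph{Hermitian form} on a $\sV$-module $\sM$ is a functor $B:\sM^{\rm op}\times\sM^{\rm op}\to\mathsf{Set}$ with bijections
\[
\sigma:B(m,n)\to B(n,m),\qquad\tau_u:B(m\lhd u,n)\to B(m,n\lhd\overline u),
\]
natural in all variables, such that
\[
\sigma\sigma=\id,\qquad\tau_1=\id,\qquad\tau_{uv}=\tau_u\tau_v,\qquad\sigma\tau_u\sigma=\tau_{\overline u}^{-1}.
\]
A \emph{Poincar\'e structure} on $a\in\sM$ is a $\sigma$-fixed element $h_a\in B(a,a)$ such that $f\mapsto B(f,1)h_a$ is a bijection $\sM(m\to a)\to B(m,a)$ for every $m$.
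A \emph{Hermitian module} is a pair $(\sM,S)$ with a Hermitian form and a Poincar\'e structure on each $a\in S$.

A (lax) module functor $H:(\sM,S)\to(\sN,T)$ is \emph{Hermitian} if there is a natural map $\gamma:B(m,n)\to B'(Hm,Hn)$ with $\gamma\sigma=\sigma\gamma$, with $\gamma h_a=h_{Ha}$ for $a\in S$, and with
\begin{equation}\label{eq:hermfun}
\tau_{\Lambda u}\,B'(\omega_{m,u},1)\,\gamma=B'(1,\omega_{n,\overline u})\,\gamma\,\tau_u\qquad\text{on }B(m\lhd u,n).
\end{equation}
Hermitian functors are closed under composition.
The 2-cells are all module transformations.
\end{defn}

\begin{construction}[Hermitian module to dagger category]
For $a,b\in S$ and $f:a\lhd u\overline v\to b$, put
\[
\br f_{u,v}:=\tau_{\overline v}B(f,1)h_b\in B(a\lhd u,b\lhd v).
\]
The map $f\mapsto\br f_{u,v}$ is a bijection.
For $f$ of degree $u$, define $f^\sharp$ by $\br{f^\sharp}_{1,u}=\sigma\br f_{u,1}$.
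\end{construction}

\begin{prop}\label{prop:form}
The operation $\sharp$ is a dagger on $\sM|_S$.
Moreover, for $x:u'\to wu$ and $g:a'\lhd w\to a$ with $a'\in S$,
\begin{align}
\tau_w\br f_{uw,v}&=\br f_{u,v\overline w},\label{eq:f1}\\
\sigma\br f_{u,v}&=\br{f^\sharp}_{v,u},\label{eq:f2}\\
B\big((a'\lhd x)\then(g\lhd u),1\big)\br f_{u,v}&=\br{(x\overline v)^*(g\cdot f)}_{u',v}.\label{eq:f3}
\end{align}
\end{prop}
\begin{proof}
Equation \eqref{eq:f1} is $\tau_w\tau_{\overline v}=\tau_{w\overline v}$, and \eqref{eq:f3} is naturality of $\tau_{\overline v}$ in $m$.
For \eqref{eq:f2}, we compute
\[
\sigma\br f_{u,v}=\sigma\tau_{\overline v}\br f_{u\overline v,1}=\tau_v^{-1}\sigma\br f_{u\overline v,1}=\tau_v^{-1}\br{f^\sharp}_{1,u\overline v}=\br{f^\sharp}_{v,u}.
\]
Applying \eqref{eq:f2} twice gives $f^{\sharp\sharp}=f$.
For $f:a\lhd u\to b$ and $y:u'\to u$, naturality of $\tau$ in the object of $\sV$ gives
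\[
\br{(y^*f)^\sharp}_{1,u'}=\sigma B(a\lhd y,1)\br f_{u,1}=B(1,a\lhd y)\br{f^\sharp}_{1,u}=\br{\overline y^{\,*}f^\sharp}_{1,u'}.
\]
Finally, for $f:a\lhd u\to b$ and $g:b\lhd v\to c$, equations \eqref{eq:f3} and \eqref{eq:f2} give
\begin{equation}\label{eq:product}
\br{f\cdot g}_{u,\overline v}=B(f,1)\br g_{1,\overline v}=B(f,1)\,\sigma\br{g^\sharp}_{\overline v,1}=B(f,g^\sharp)h_b.
\end{equation}
Applying $\sigma$ yields $\br{(f\cdot g)^\sharp}_{\overline v,u}=B(g^\sharp,f)h_b$.
By \eqref{eq:product} for the pair $g^\sharp,f^\sharp$, this equals $\br{g^\sharp\cdot f^\sharp}_{\overline v,u}$.
\end{proof}

\begin{construction}[Dagger category to Hermitian module]\label{con:form}
Given a dagger on $\cA$, define a form on $\widehat\cA$ by
\[
B(a\lhd u,b\lhd v):=\cA_{u\overline v}(a\to b),\qquad
B([x,f],[y,g])\,\xi:=(x\overline y)^*(f\cdot\xi\cdot g^\sharp).
\]
By \eqref{eq:sharp} and associativity, this is a well-defined functor and $\sigma:=\sharp$ is natural.
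Both $B(a\lhd uw,b\lhd v)$ and $B(a\lhd u,b\lhd v\overline w)$ equal $\cA_{uw\overline v}(a\to b)$, and we let $\tau_w$ be the identity.
It is natural because $B([x,f]\lhd z,[y,g])$ and $B([x,f],[y,g]\lhd\overline z)$ both send $\xi$ to $(xz\overline y)^*(f\cdot\xi\cdot g^\sharp)$.

Put $h_a:=j_a$.
For $[x,f]:a\lhd u\to b$ we have $B([x,f],1)h_b=x^*f$, so $h_b$ is a Poincar\'e structure.
Here $\br f_{u,v}=f$, so the induced dagger on $\cA$ is the given one.
\end{construction}

\subsection{Equivalence}

\begin{lem}\label{lem:gamma}
Let $H$ be a (lax) module functor with restriction $G$.
Let $\gamma$ be natural, with $\gamma\sigma=\sigma\gamma$ and $\gamma h_a=h_{Ha}$.
For $f$ of degree $u$ in $\sM|_S$, equation \eqref{eq:hermfun} holds at $\br f_{u,1}$ if and only if $G(f^\sharp)=(Gf)^\sharp$.
In particular, Hermitian functors restrict to dagger functors.
\end{lem}
\begin{proof}
Naturality of $\gamma$ gives $B'(\omega,1)\gamma\br f_{u,1}=\br{Gf}_{\Lambda u,1}$.
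By \eqref{eq:f1} and \eqref{eq:f2}, $\sigma\tau_u\br f_{u,1}=\br{f^\sharp}_{\overline u,1}$, and likewise in $\sN$.
So $\sigma$ takes the two sides of \eqref{eq:hermfun} at $\br f_{u,1}$ to $\br{(Gf)^\sharp}_{\Lambda\overline u,1}$ and $\br{G(f^\sharp)}_{\Lambda\overline u,1}$.
\end{proof}

\begin{thm}\label{thm:herm}
A 1-cell of based Hermitian modules is Hermitian if and only if its restriction is dagger.
Restriction is a 2-equivalence from based Hermitian modules to dagger graded categories.
\end{thm}
\begin{proof}
One implication is Lemma \ref{lem:gamma}.
Suppose the restriction $G$ of $H$ is dagger.
Since $E$ is an equivalence of modules, it suffices to construct $\gamma$ after pulling $B$ back to $\widehat{\sM|_S}$.
The modulator of $H$ identifies $E\then H$ with $\widehat G$, by an isomorphism which is the identity on $S$.
So we may assume that $\sM$ is the envelope and $H=\widehat G$.

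Put $\gamma\br f_{u,v}:=\br{Gf}_{\Lambda u,\Lambda v}$.
This preserves the elements $h_a=\br{j_a}_{1,1}$.
Apply Proposition \ref{prop:form} in both modules.
By \eqref{eq:f1} and \eqref{eq:f2}, $\gamma$ commutes with $\tau$ and $\sigma$.
By \eqref{eq:f3} and \eqref{eq:factor}, it is natural in the first variable, and hence in the second.
Thus $H$ is Hermitian.

The last assertion now follows from Construction \ref{con:form} and Proposition \ref{prop:plain}.
\end{proof}

Passing to representable objects proves the first part of Theorem \ref{thm:C}.

For closed $\sV$, the tensored $\sV$-categories are those isomorphic to $\sM|_\all$ for a module $\sM$ with internal homs \cite[\S2.3]{DHP}.
If $\sV$ is not rigid, $\sM$ can be smaller than the envelope.
The next theorem describes daggers on $\sM$ itself, and allows lax changes of base.

\begin{thm}\label{thm:lax}
Consider Hermitian modules in which $S$ contains all objects, with lax Hermitian functors over lax involutive functors $\Lambda$.
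Restriction is a locally isomorphic 2-equivalence from these to the dagger graded categories of the form $(\sM|_\all,\sharp)$.
\end{thm}
\begin{proof}
Given $\sharp$ on $\sM|_\all$, write $\dag$ for its degree $1$ part.
Put
\[
B(m,n):=\sM(m\to n),\quad B(f,g)\xi:=f\then\xi\then g^\dag,\quad\sigma:=\dag,\quad\tau_u\xi:=(\xi^\sharp)^\dag,\quad h_m:=\id_m,
\]
where $\xi:m\lhd u\to n$ is given degree $u$ in the definition of $\tau_u$.
Naturality of $\tau$ follows from \eqref{eq:sharp}.
All other axioms are immediate except $\tau_{uv}=\tau_u\tau_v$.

Let $\eta$ be $\id_{m\lhd u}$ in degree $u$.
A morphism $\xi:m\lhd uv\to n$ in degree $uv$ equals $\eta\cdot\xi'$, where $\xi'$ is $\xi$ in degree $v$.
So $\xi^\sharp=(\xi'^\sharp\lhd\overline u)\then\eta^\sharp$.
The morphism $\tau_v\xi=(\xi'^\sharp)^\dag$ in degree $u$ equals $\eta\cdot\tau_v\xi$, with second factor of degree $1$.
Its $\sharp$ is therefore also $(\xi'^\sharp\lhd\overline u)\then\eta^\sharp$.
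Taking $\dag$ gives $\tau_{uv}\xi=\tau_u\tau_v\xi$.
The dagger induced by this form is $\sharp$, so restriction is surjective on objects.

By Example \ref{ex:restrict} and Lemma \ref{lem:gamma}, it remains to show that $H$ is Hermitian when its restriction is dagger.
Define $\gamma(B(f,1)h_n):=B'(Hf,1)h_{Hn}$ for $f:m\to n$.
This is natural in $m$ and preserves the Poincar\'e structures.
It commutes with $\sigma$ by \eqref{eq:f2}, since $H$ preserves the dagger in degree $1$.
Hence it is also natural in $n$.
Every element of $B(m\lhd u,n)$ is some $\br f_{u,1}$, so Lemma \ref{lem:gamma} gives \eqref{eq:hermfun}.
\end{proof}

\section{Enrichment in a rigid dagger category}\label{sec:rigid}

In this section, $\sU$ is a rigid dagger monoidal category with the involution of \S\ref{sec:inv}.
The functors $\Lambda$ are dagger monoidal.

\subsection{Equivalence}

\begin{defn}
A \emph{dagger $\sU$-module} is a dagger category $\sM$ with a module structure for which $\lhd$ is a dagger functor and the coherators are unitary.
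A \emph{dagger module functor} is a dagger functor with unitary modulator.
The pair $(\sM,S)$ is \emph{generated} if every object is unitarily isomorphic to some $a\lhd u$ with $a\in S$.
\end{defn}

For $f:a\lhd u\to b$ in a dagger module, define $f^\sharp$ by the first of the following formulas.
They are equivalent by the zig-zag equations.
\begin{equation}\label{eq:frob}
f^\sharp=(f^\dag\lhd\overline u)\then(a\lhd\ev_u),\qquad\qquad f^\dag=(b\lhd\coev_u)\then(f^\sharp\lhd u).
\end{equation}
Replacing $\overline u$ by another dual changes $f^\sharp$ by the canonical isomorphism of duals.
So suppressing $\Lambda(\overline u)\cong\overline{\Lambda u}$ in \eqref{eq:frob} is harmless, even when it is not unitary.

\begin{lem}\label{lem:modsharp}
The operation $\sharp$ is a dagger on $\sM|_S$, and dagger module functors restrict to dagger functors.
\end{lem}
\begin{proof}
Let $x:u'\to u$ and $g:b\lhd v\to c$.
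Using \eqref{eq:bar} and \eqref{eq:duals}, we have
\begin{align*}
(x^*f)^\sharp&=(f^\dag\lhd\overline{u'})\then(a\lhd x^\dag\overline{u'})\then(a\lhd\ev_{u'})
=(f^\dag\lhd\overline{u'})\then(a\lhd u\overline x)\then(a\lhd\ev_u)=\overline x^{\,*}f^\sharp,\\
f^{\sharp\sharp}&=(a\lhd\coev_{\overline u}u)\then(f\lhd\overline uu)\then(b\lhd\ev_{\overline u})=f,\\
(f\cdot g)^\sharp&=(g^\dag\lhd\overline v\,\overline u)\then(f^\dag\lhd v\overline v\,\overline u)\then(a\lhd u\ev_v\overline u)\then(a\lhd\ev_u)\\
&=(g^\dag\lhd\overline v\,\overline u)\then(b\lhd\ev_v\overline u)\then(f^\dag\lhd\overline u)\then(a\lhd\ev_u)=g^\sharp\cdot f^\sharp.
\end{align*}
For a module functor $H$, naturality and associativity of $\omega$ give
\[
\omega_{b,\overline u}\then H(f^\sharp)=\big((H(f^\dag)\then\omega_{a,u}^{-1})\lhd\overline{\Lambda u}\big)\then(Ha\lhd\ev_{\Lambda u}).
\]
This equals $(\omega_{a,u}\then Hf)^\sharp$ when $H$ is dagger and $\omega$ is unitary.
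\end{proof}

\begin{construction}[Dagger category to dagger module]\label{con:dagenv}
Let $\cA$ be a dagger $\sU$-graded category.
Identify $\widehat\cA(a\lhd u\to b\lhd v)$ with $\cA_{u\overline v}(a\to b)$ by \eqref{eq:bend}, and put $\xi^\dag:=\xi^\sharp\in\cA_{v\overline u}(b\to a)$.
\end{construction}

\begin{prop}\label{prop:dagenv}
This makes $\widehat\cA$ a generated dagger module whose restriction is $(\cA,\sharp)$.
If $\sN$ is a dagger module and $G:\cA\to\sN|_T$ is dagger, then $\widehat G$ is a dagger module functor.
\end{prop}
\begin{proof}
Let $\xi:a\lhd u\to b\lhd v$, $\zeta:b\lhd v\to c\lhd t$ and $z:w\to w'$.
Under \eqref{eq:bend},
\[
\xi\then\zeta=(u\coev_v\overline t)^*(\xi\cdot\zeta),\qquad
\xi\lhd z=(u\,\epsilon_z\,\overline v)^*\xi,\quad\text{where }\epsilon_z:=(z\,\overline{w'})\then\ev_{w'}.
\]
Since $\overline{\coev_v}=\coev_v$, the first formula and \eqref{eq:sharp} give $(\xi\then\zeta)^\dag=\zeta^\dag\then\xi^\dag$.
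By \eqref{eq:real} and \eqref{eq:bar},
\[
\overline{\epsilon_z}=(w'\,\overline z)\then\ev_{w'}=(z^\dag\,\overline w)\then\ev_w=\epsilon_{z^\dag},
\]
so $(\xi\lhd z)^\dag=\xi^\dag\lhd z^\dag$.
Clearly $\xi^{\dag\dag}=\xi$, and the coherators are identities.
Thus $\widehat\cA$ is a dagger module.
For $f\in\cA_u(a\to b)$, we have $f^\dag=[\coev_u,f^\sharp]$, which is the second formula of \eqref{eq:frob}.
Hence the induced dagger on $\cA$ is the given one.

For such an $f$, the same formula gives
\[
\widehat G(f^\dag)=(Gb\lhd\coev_{\Lambda u})\then((Gf)^\sharp\lhd\Lambda u)=(Gf)^\dag.
\]
So $\widehat G$ preserves the daggers of the morphisms $f\lhd v$.
It preserves those of the $a\lhd x$ because $\Lambda$ is dagger.
By \eqref{eq:factor}, it is a dagger functor.
Its modulator consists of suppressed unitary coherators.
\end{proof}

\begin{thm}\label{thm:rigid}
Restriction is a 2-equivalence from generated dagger modules to dagger graded categories.
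\end{thm}
\begin{proof}
Surjectivity on objects is Proposition \ref{prop:dagenv}.
Let $(\sM,S)$ be generated.
The functor $E$ is dagger by Proposition \ref{prop:dagenv}, and fully faithful by \eqref{eq:bend}.
So $(\sM,S)$ is based, and in the proof of Proposition \ref{prop:plain} we may choose the isomorphisms $m\cong E(Pm)$ to be unitary.
Then $P$ is a dagger module functor, and a dagger functor $G$ is the restriction of the dagger module functor $P\then\widehat G$.
The statement on 2-cells is part of Proposition \ref{prop:plain}.
\end{proof}

\subsection{The axioms \texorpdfstring{($\kappa3$) and ($\kappa4$)}{(k3) and (k4)}}

The self-enrichment of $\sU$ is $\cU=\sU|_\all$, with hom objects $\overline uv$.
By \eqref{eq:bar} and the zig-zag equations, the dagger \eqref{eq:frob} sends $\xi:w\to\overline uv$ to $\overline\xi:\overline w\to\overline vu$.
This is the dagger on $\cU$ from \cite[\S3.1]{DHP}.

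A $\sU$-category $\cA$ is \emph{tensored} if each $\cA(a\to-):\cA\to\cU$ has a left $\sU$-adjoint $L^a$.
The mate of $j_a$ is then an isomorphism $\rho_a:L^a(1)\to a$.
A weak dagger category is called a \emph{dagger $\sU$-category} in \cite{DHP} if these adjoints can be chosen so that each $\rho_a$ is unitary ($\kappa3$) and each $L^a$ is dagger ($\kappa4$).
The following completes the proof of Theorem \ref{thm:A}.

\begin{thm}\label{thm:k34}
Let $(\sM,S)$ be a generated dagger module with internal homs, and let $\cA=\sM|_S$.
Then $\cA$ is tensored if and only if every object of $\sM$ is isomorphic to an object of $S$.
It is a dagger $\sU$-category if and only if every object of $\sM$ is unitarily isomorphic to an object of $S$.
\end{thm}
\begin{proof}
Suppose there are isomorphisms $t_u:L^a(u)\to a\lhd u$ with $L^a(u)\in S$.
Transport along them makes $L^a:\sU\to\sM$ a module functor with values in $S$, hence a $\sU$-functor $\cU\to\cA$.
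The bijections
\[
\sM(L^a(u)\lhd w\to b)\cong\sM(a\lhd uw\to b)\cong\sU(w\to\overline u\,\cA(a\to b))
\]
are natural in $w$ and compatible with graded composition on both sides.
They exhibit $L^a$ as a left $\sU$-adjoint of $\cA(a\to-)$, with $\rho_a=t_1$.
If the $t_u$ are unitary, then ($\kappa3$) holds, and ($\kappa4$) holds by Lemma \ref{lem:modsharp}.

Conversely, let $L^a$ be a left adjoint.
The module $\sU$, with all of its objects, is generated and hence based.
By Proposition \ref{prop:plain}, $L^a$ is the restriction of a module functor $\sU\to\sM$.
We obtain isomorphisms
\begin{equation}\label{eq:tensor}
a\lhd u\xrightarrow{\ \rho_a^{-1}\lhd u\ }L^a(1)\lhd u\xrightarrow{\ \omega_{1,u}\ }L^a(u)\in S.
\end{equation}
Under ($\kappa3$), the first is unitary.
Under ($\kappa4$), the second is unitary by Theorem \ref{thm:rigid}.
\end{proof}

\begin{rem}\label{rem:recover}
If $S$ meets every unitary isomorphism class, we can transport the action to the full subcategory on $S$.
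So the dagger $\sU$-categories are, up to isomorphism, the categories $\sM|_\all$ for dagger modules $\sM$ with internal homs.
Restriction is injective on 1-cells between these, by Example \ref{ex:restrict}.
This recovers the locally isomorphic 2-equivalence of \cite[Thm.~A]{DHP}, now for every rigid dagger base and with change of enrichment.
\end{rem}

\begin{cor}\label{cor:pos}
Let $\cA$ be a tensored weak dagger $\sU$-category whose underlying dagger category is a $\rm C^*$-category.
The following are equivalent.
\begin{enumerate}
\item Some choice of left adjoints satisfies {\rm($\kappa3$)} and {\rm($\kappa4$)}.
\item Some choice of left adjoints satisfies {\rm($\kappa4$)}.
\item For every $f\in\cA_u(a\to b)$, the endomorphism $\coev_u^*(f^\sharp\cdot f)$ of $b$ is positive.
\end{enumerate}
\end{cor}
\begin{proof}
Work in $\sM=\widehat\cA$, with $S$ the objects of $\cA$, and use Theorem \ref{thm:k34}.
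Clearly (1) implies (2).
Given (2), the second map in \eqref{eq:tensor} is unitary.
Replacing $\rho_a$ by the unitary in its polar decomposition gives a unitary $a\lhd u\cong L^a(u)$, so (1) holds.

By \eqref{eq:frob}, the endomorphism in (3) is $f^\dag\then f$.
Given (1), it equals $g^\dag\then g$ for a morphism $g$ between objects of $S$, so it is positive.
Given (3), choose an isomorphism $f:a\lhd u\to b$ with $b\in S$.
Then $f\then(f^\dag\then f)^{-1/2}$ is unitary, so (1) holds.
\end{proof}

\begin{ex}[($\kappa3$) is not redundant]\label{ex:k3}
Let $\sU$ be the category of finite dimensional Hilbert spaces.
Let $\sM$ consist of the finite dimensional spaces with a positive or negative definite Hermitian form, and all linear maps.
It is a dagger module under tensor product and adjoints.
Let $S$ consist of the Hilbert spaces and one negative line $\ell$.

Then $\sM|_S$ is tensored.
For positive $a$, take $L^a=a\lhd-$.
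For $\ell$, take $L^\ell$ to be the inclusion $\sU\to\sM$, which is isomorphic to $\ell\lhd-$ as a module functor.
These left adjoints satisfy ($\kappa4$).
But $\ell\lhd\mathbb C^2$ is not unitarily isomorphic to any object of $S$, so no choice satisfies both axioms.
By Remark \ref{rem:recover}, the conclusion of \cite[Thm.~A]{DHP} fails if ($\kappa3$) is omitted.
\end{ex}

\begin{ex}[($\kappa4$) is not redundant]\label{ex:k4}
Let $\sU$ be the category of finite dimensional $\mathbb Z/2$-graded Hilbert spaces.
Let $S$ consist of the finite dimensional graded Hermitian spaces which are positive on the even part and negative on the odd part.
Let $\sM$ be the dagger module they generate, with grading-preserving maps.

Then $\sM|_S$ is tensored, and its underlying category is a $\rm C^*$-category.
Axiom ($\kappa3$) holds if we choose $L^a(1)=a$.
Acting on the even line by the odd line of $\sU$ gives a positive odd line, which is not unitarily isomorphic to an object of $S$.
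By Theorem \ref{thm:k34} and Corollary \ref{cor:pos}, no choice of adjoints satisfies ($\kappa4$).
\end{ex}

\subsection{Dagger self-enrichments}

In \cite[\S3.2]{DHP}, the passage from enriched categories to dagger modules is carried out for a rigid involutive $\sV$ whose self-enrichment is a dagger $\sV$-category.
The converse is proved there only in the presence of a unitary dual functor.
The self-enrichment has the canonical left adjoints $t\otimes-$.
For these, the next result shows that Theorem \ref{thm:A} covers all such $\sV$.

\begin{prop}\label{prop:sharp}
Let $\sV$ be an involutive monoidal category.
The graded category $\sV|_\all$ has a dagger for which all the functors $t\otimes-$ are dagger if and only if $\sV$ is a rigid dagger monoidal category with an involution as in \S\ref{sec:inv}.
Every such dagger is given by \eqref{eq:frob}.
\end{prop}
\begin{proof}
If $\sV$ is rigid dagger, then $t\otimes-$ is a dagger module functor, and Lemma \ref{lem:modsharp} applies.

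Conversely, let $\dag$ be the degree $1$ part of $\sharp$.
Let $\eta_w$ be $\id_w$, viewed as a morphism $1\to w$ of degree $w$.
Define $\ev_w:=\eta_w^\sharp:w\overline w\to1$ and $\coev_{\overline w}:=\ev_w^\dag$.
A morphism $f:uw\to v$ of degree $w$ equals $(u\eta_w)\cdot f$, with second factor of degree $1$.
Since $u\otimes-$ is dagger,
\begin{equation}\label{eq:self}
f^\sharp=(f^\dag\,\overline w)\then(u\ev_w).
\end{equation}

For $g:u\to v$, we have $(tg)^\dag=tg^\dag$ by hypothesis.
In degree $t$ we have $gt=g\cdot(v\eta_t)$, so
\[
(gt)^\sharp=(v\ev_t)\then g^\dag=(g^\dag t\,\overline t)\then(u\ev_t).
\]
By \eqref{eq:self}, this is also the $\sharp$ of $(g^\dag t)^\dag$.
As $\sharp$ is injective, $(gt)^\dag=g^\dag t$.
Thus $\sV$ is a dagger monoidal category.

By \eqref{eq:self}, the identity $\eta_w^{\sharp\sharp}=\eta_w$ reads $(\coev_{\overline w}w)\then(w\ev_{\overline w})=\id_w$.
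This and its dagger, for all $w$, are the zig-zag equations.
Applying $\sharp$ to $\eta_{uv}=\eta_u\cdot(u\eta_v)$ gives \eqref{eq:duals}.
Applying it to $x=x^*\eta_v$, for $x:u\to v$, gives \eqref{eq:bar}.
\end{proof}

In this situation, the map $\kappa_{u\to1}:\overline u\to u^*$ is the mate of $\ev_u$, so it is the canonical isomorphism between two duals of $u$.
In particular it is monoidal.
Its coherence was left open in \cite[\S3.2]{DHP}.

\section{Characterization of weak dagger braided-enriched monoidal categories}

In this section, the bases and the functors $\Lambda$ are braided.

\subsection{Graded monoidal categories and module monoidal categories}

\begin{defn}
A \emph{$\sV$-graded monoidal category} is a graded category with a monoid structure on its objects and natural maps
\[
\otimes:\cA_u(a\to a')\times\cA_v(b\to b')\to\cA_{uv}(ab\to a'b').
\]
These are strictly associative and unital, preserve identities, and satisfy the braided interchange
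\begin{equation}\label{eq:interchange}
(f\otimes g)\cdot(f'\otimes g')=(u\beta_{v,u'}v')^*\big((f\cdot f')\otimes(g\cdot g')\big)
\end{equation}
for $f,g,f',g'$ of degrees $u,v,u',v'$.
A \emph{monoidal functor} is a strictly unital functor $G$ with an associative invertible tensorator $\mu_{a,b}:Ga\,Gb\to G(ab)$ of degree $1$, such that $\mu\cdot G(f\otimes g)=(Gf\otimes Gg)\cdot\mu$.
Monoidal transformations are defined as usual.
\end{defn}

The representable ones are the $\sV$-monoidal categories of \cite{MP19}.
Write $L_a:=j_a\otimes-$ and $R_b:=-\otimes j_b$.
The interchange law is equivalent to the functoriality of $L_a$ and $R_b$, together with
\begin{equation}\label{eq:whisker}
f\otimes g=R_bf\cdot L_{a'}g,\qquad\qquad L_ag\cdot R_{b'}f=\beta_{v,u}^*(f\otimes g).
\end{equation}

\begin{defn}[\cite{HPT16}, {\cite[\S5.1]{DHP}}]
A \emph{$\sV$-module monoidal category} is a monoidal category $\sM$ with a braided monoidal functor $F:\sV\to Z(\sM)$.
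We write $e_{m,u}:mF(u)\to F(u)m$ for the half-braidings, so that $e_{F(v),u}=F(\beta_{v,u})$, and we put $m\lhd u:=mF(u)$.

A 1-cell over $\Lambda$ is a strictly unital monoidal functor $(H,\mu)$ with a monoidal natural isomorphism $k_u:F'(\Lambda u)\to HF(u)$ such that
\begin{equation}\label{eq:k}
e_{Hm,\Lambda u}\then(k_u\,Hm)\then\mu_{Fu,m}=(Hm\,k_u)\then\mu_{m,Fu}\then H(e_{m,u}).
\end{equation}
It is a module functor with $\omega_{m,u}=(Hm\,k_u)\then\mu_{m,Fu}$.
A 2-cell is a monoidal transformation which is also a module transformation.
In a pair $(\sM,S)$, we now require $S$ to be a submonoid of the objects.
\end{defn}

The graded category $\sM|_S$ is monoidal with $f\otimes g:=(a\,e_{b,u}F(v))\then(fg)$, as in \cite[\S6]{MP19}.
Indeed, $L_a$ and $R_b$ are the restrictions of the module functors $a\otimes-$ and $-\otimes b$, whose modulators are the identity and $m\,e_{b,u}$.
The second relation of \eqref{eq:whisker} follows from naturality of $e$ and $e_{F(v),u}=F(\beta_{v,u})$.
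A 1-cell restricts to a monoidal functor: $\mu$ is compatible with $L_a$ by associativity, and with $R_b$ by \eqref{eq:k}.

\begin{construction}[{compare \cite{MPP}}]\label{con:mon}
Let $\cA$ be graded monoidal.
For $x:u\to wv$ and $x':u'\to w'v'$, define on $\widehat\cA$
\[
(a\lhd u)\otimes(b\lhd u'):=ab\lhd uu',\qquad
[x,f]\otimes[x',g]:=[(xx')\then(w\beta_{w',v}^{-1}v'),\,f\otimes g].
\]
Put $F(u):=1\lhd u$ and $e_{b\lhd v,u}:=b\lhd\beta_{v,u}$.
\end{construction}

\begin{lem}\label{lem:mon}
This makes $\widehat\cA$ a $\sV$-module monoidal category, with its original action, whose restriction is $\cA$.
For $\phi$ any morphism and $\psi:b\lhd v\to b'\lhd v'$,
\begin{equation}\label{eq:LR}
\phi\otimes(b\lhd v)=\widehat R_b(\phi)\lhd v,\qquad
(a\lhd u)\otimes\psi=(ab\lhd\beta_{v,u}^{-1})\then(\widehat L_a(\psi)\lhd u)\then(ab'\lhd\beta_{v',u}).
\end{equation}
\end{lem}
\begin{proof}
The tensor product respects the defining relation by naturality of $\beta$.
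To see that it preserves composition, take further morphisms $[y,f']$ and $[y',g']$, with $y:v\to pt$ and $y':v'\to p't'$.
By \eqref{eq:interchange} and naturality of $\beta$, the composite of the tensor products is
\[
\Big[\big((x\then wy)(x'\then w'y')\big)\then(w\beta^{-1}_{w',pt}p't')\then(ww'p\beta^{-1}_{p',t}t')\then(w\beta_{w',p}p'tt'),\ (f\cdot f')\otimes(g\cdot g')\Big].
\]
Expanding $\beta^{-1}_{w',pt}$ by the hexagon identity, the two crossings of $w'$ with $p$ cancel.
What remains of the braid is $wp\,\beta^{-1}_{w'p',t}\,t'$, which gives the tensor product of the composites.
In the two bracketings of a triple product, the braids consist of the same three crossings, and differ only in the order of two disjoint ones.
So $\otimes$ is strictly associative, and it is clearly unital.

The first formula of \eqref{eq:LR} is immediate.
For $\psi=[y,g]$ with $y:v\to wv'$, both sides of the second equal $[(uy)\then(\beta_{w,u}^{-1}v'),L_ag]$, because
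\[
\beta_{v,u}^{-1}\then(yu)\then(w\beta_{v',u})=(uy)\then\beta_{wv',u}^{-1}\then(w\beta_{v',u})=(uy)\then(\beta_{w,u}^{-1}v').
\]
Taking $a=1$ in the second formula shows that $e_{m,u}$ is natural in $m$.
The remaining half-braiding axioms, and $e_{F(v),u}=F(\beta_{v,u})$, come from those for $\beta$.
Taking $b=1$ in the first formula gives $\phi\otimes F(v)=\phi\lhd v$.
Finally, $e_{b,u}=\id$ for $b\in\cA$, so the restricted tensor product is that of $\cA$.
\end{proof}

\begin{prop}\label{prop:mon}
Restriction is a 2-equivalence from based module monoidal categories to graded monoidal categories.
\end{prop}
\begin{proof}
Lemma \ref{lem:mon} gives surjectivity on objects.

Let $(G,\mu):\cA\to\sN|_T$ be a monoidal functor, and put $H:=\widehat G$.
We write $F'u$ for $F'(\Lambda u)$ and $e_{n,u}$ for $e_{n,\Lambda u}$, so that $H(a\lhd u)=Ga\,F'u$.
Set $k:=\id$ and
\begin{equation}\label{eq:mu}
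\mu_{a\lhd u,b\lhd v}:=(Ga\,e_{Gb,u}^{-1}\,F'v)\then(\mu_{a,b}\,F'u\,F'v).
\end{equation}
For $a,b\in\cA$, the original families $\mu_{-,b}$ and $\mu_{a,-}$ are transformations of graded functors.
Their extensions from Lemma \ref{lem:extend} are given by \eqref{eq:mu}, so $\mu_{m,b}$ is natural in $m\in\widehat\cA$ and $\mu_{a,n}$ is natural in $n\in\widehat\cA$.
Using $e_{F'v,u}=F'(\beta_{v,u})$, we can rewrite \eqref{eq:mu} as
\[
\mu_{m,b\lhd v}=\mu_{m,b}\,F'v,\qquad\qquad
\mu_{a\lhd u,n}=(Ga\,e_{Hn,u}^{-1})\then(\mu_{a,n}\,F'u)\then H(a\,e_{n,u}).
\]
The first expression is natural in $m$, and the second in $n$.
So $\mu$ is natural in both variables.

The case $a=1$ of the second expression is \eqref{eq:k}.
Consider the two sides of the associativity axiom at $a\lhd u$, $b\lhd v$, $c\lhd w$.
By naturality and multiplicativity of $e$, each first moves $F'u$ past $Gb\,Gc$ and $F'v$ past $Gc$, and then applies one of the two equal composites $Ga\,Gb\,Gc\to G(abc)$.
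So $\mu$ is associative.
Strict unitality and monoidality of $k$ are clear from \eqref{eq:mu}.
Thus $\widehat G$ is a 1-cell extending $(G,\mu)$.

In particular, $E$ is a 1-cell.
For based $(\sM,S)$, its quasi-inverse $P$ from Proposition \ref{prop:plain} inherits the structure of a 1-cell, and restricts to the identity monoidal functor.
Hence $P\then\widehat G$ extends $(G,\mu)$, which gives surjectivity on 1-cells.

For 2-cells, we must show that a module transformation $\theta$ between 1-cells out of $\widehat\cA$ is monoidal if its restriction is.
For any 1-cell $(H,\mu,k)$ out of $\widehat\cA$, associativity of $\mu$, monoidality of $k$ and \eqref{eq:k} give
\[
(\omega_{a,u}\,\omega_{b,v})\then\mu_{a\lhd u,b\lhd v}=(Ha\,e_{Hb,u}^{-1}\,F'v)\then(\mu_{a,b}\,F'u\,F'v)\then\omega_{ab,uv}.
\]
The modulators identify $\theta_{a\lhd u}$ with $\theta_a\,F'(\lambda_u)$.
Since $e$ is natural in both variables and $\lambda$ is monoidal, monoidality of $\theta$ at $(a\lhd u,b\lhd v)$ follows from that at $(a,b)$.
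\end{proof}

\subsection{Daggers on braided-enriched monoidal categories}

Now let the bases be braided involutive.

\begin{defn}
A \emph{dagger graded monoidal category} is a graded monoidal category with a dagger such that
\[
(\kappa5)\qquad(f\otimes g)^\sharp=\beta_{\overline v,\overline u}^*(f^\sharp\otimes g^\sharp)
\]
for $f,g$ of degrees $u,v$.
A monoidal functor is \emph{dagger} if it is a dagger functor with unitary tensorator.
\end{defn}

Testing ($\kappa5$) on the identities of the hom objects shows that the representable ones are the weak dagger $\sV$-monoidal categories of \cite[\S5.2]{DHP}.
The next lemma reduces ($\kappa5$) to the results of \S\ref{sec:dagger} and \S\ref{sec:rigid}.

\begin{lem}\label{lem:k5}
Axiom {\rm($\kappa5$)} holds if and only if all the functors $L_a$ and $R_a$ are dagger.
\end{lem}
\begin{proof}
For necessity, take $f$ or $g$ to be an identity.
Conversely, \eqref{eq:whisker} gives
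\[
(f\otimes g)^\sharp=(R_bf\cdot L_{a'}g)^\sharp=L_{a'}(g^\sharp)\cdot R_b(f^\sharp)=\beta_{\overline v,\overline u}^*(f^\sharp\otimes g^\sharp).\qedhere
\]
\end{proof}

\begin{defn}
A \emph{Hermitian module monoidal category} is a module monoidal category $(\sM,S)$ with a Hermitian structure on its underlying module, such that $a\otimes-$ and $-\otimes a$ are Hermitian for all $a\in S$.
Its 1-cells are those which are Hermitian as module functors and satisfy $B'(\mu_{a,b},\mu_{a,b})h_{H(ab)}=h_{Ha\,Hb}$ for $a,b\in S$.

For a rigid dagger $\sU$ with unitary braiding, a \emph{dagger $\sU$-module monoidal category} \cite[\S5.2]{DHP} is a $\sU$-module monoidal category in which $\sM$ is dagger monoidal, $F$ is a dagger monoidal functor, and $e$ is unitary.
Its 1-cells are those with $H$ dagger and $\mu,k$ unitary.

In both cases, the 2-cells are unchanged.
\end{defn}

\subsection{Equivalence}

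\begin{thm}\label{thm:mon}
Restriction is a 2-equivalence in each of the following cases.
\begin{enumerate}
\item From based Hermitian module monoidal categories to dagger graded monoidal categories, over braided involutive bases.
\item From generated dagger module monoidal categories to dagger graded monoidal categories, over rigid dagger bases with unitary braiding.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem \ref{thm:herm} and Lemma \ref{lem:k5}, the functors $a\otimes-$ and $-\otimes a$ are all Hermitian exactly when $\sM|_S$ satisfies ($\kappa5$).
So restriction is defined on objects.
It is surjective on objects by Constructions \ref{con:form} and \ref{con:mon}.
By \eqref{eq:product}, an isomorphism $f:a\to b$ between objects of $S$ is unitary exactly when $B(f,f)h_b=h_a$.
Together with Theorem \ref{thm:herm}, this shows that a 1-cell of module monoidal categories is a Hermitian 1-cell exactly when its restriction is a dagger monoidal functor.
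Now apply Proposition \ref{prop:mon}.

(2) In a dagger module monoidal category, $a\otimes-$ and $-\otimes a$ are dagger module functors.
By Lemmas \ref{lem:modsharp} and \ref{lem:k5}, $\sM|_S$ satisfies ($\kappa5$), and 1-cells restrict to dagger monoidal functors.

Conversely, let $\cA$ be a dagger graded monoidal category, and give $\widehat\cA$ the dagger of Construction \ref{con:dagenv}.
The functors $\widehat L_a$ and $\widehat R_b$ are dagger by Lemma \ref{lem:k5} and Proposition \ref{prop:dagenv}.
Since $\beta$ is unitary, \eqref{eq:LR} shows that $\otimes$ is a dagger functor in each variable.
The functor $F=1\lhd-$ is strict monoidal and dagger, and $e_{b\lhd v,u}=b\lhd\beta_{v,u}$ is unitary.
This proves surjectivity on objects.

If $(G,\mu)$ is dagger monoidal, then $\widehat G$ is a dagger functor, its tensorator \eqref{eq:mu} is unitary, and $k=\id$.
In particular, $E$ is a dagger 1-cell.
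Choosing the isomorphisms $m\cong E(Pm)$ to be unitary makes $P$ a dagger 1-cell.
So $P\then\widehat G$ is a dagger 1-cell extending $(G,\mu)$.
The statement on 2-cells is part of Proposition \ref{prop:mon}.
\end{proof}

Passing to representable objects proves Theorem \ref{thm:B} and the rest of Theorem \ref{thm:C}.
We end with the special case that has the same form as \cite[Thm.~B]{DHP}.

\begin{cor}
Let $\sU$ be a rigid dagger monoidal category with a unitary braiding.
There is a locally isomorphic 2-equivalence between tensored $\sU$-monoidal categories satisfying {\rm($\kappa1$)--($\kappa5$)} and dagger $\sU$-module monoidal categories in which every functor $mF(-):\sU\to\sM$ has a right adjoint.
\end{cor}
\begin{proof}
By Theorems \ref{thm:mon} and \ref{thm:k34}, such an enriched category is isomorphic to some $\sM|_S$ in which $S$ meets every unitary isomorphism class.
Transport $F$ and $e$ along unitaries to the full monoidal subcategory on $S$.
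We may then assume that $S$ contains all objects.
Having internal homs now means that each $mF(-)$ has a right adjoint.
A 1-cell is determined by its restriction, since the restriction determines $H$, $\mu$ and $k_u=\omega_{1,u}$.
\end{proof}

If $\sM$ is rigid, it suffices that $F$ have a right adjoint, and we recover \cite[Thm.~B]{DHP}.

\end{document}
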